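# A short proof of the Zhang and Rogers–Shephard inequalities for two convex bodies, with their equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Jiménez and Villa extended Zhang's projection inequality to pairs of convex bodies. They showed that equality holds, in this inequality and in the two-body Rogers–Shephard inequality, only for opposite simplices. Their proof relies on Soltan's characterization of homothetic simplices and on the equality case of the Brunn–Minkowski inequality. We give a short proof that uses neither, and that cites no other characterization of simplices. The equality case follows from three applications of one elementary observation about disjoint faces.

## 1. The theorem and its history

A *convex body* is a compact convex subset of $\mathbb R^n$ with nonempty interior, and $|\cdot|$ denotes volume. For convex bodies $K,L$ and $0\le\theta\le1$, put

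$$
M=\max_x|K\cap(x-L)|,\qquad K+_\theta L=\{x\in K+L:\ |K\cap(x-L)|\ge\theta M\}.
$$

After translating $L$, we may assume that the maximum is attained at $x=0$. The *limiting convolution body* is then

$$
C_1(K,L)=\lim_{\theta\to1^-}\frac{K+_\theta L}{1-\theta}.
$$

The limit is taken in the sense of radial functions, and its existence is shown below. It may have infinite volume. When it is bounded, it is also the Hausdorff limit.

**Theorem** (Alonso-Gutiérrez, Jiménez and Villa [2, Theorem 4.6 and Proposition 4.7]). *Let $K,L\subset\mathbb R^n$ be convex bodies with $M=|K\cap(-L)|$. Then*

$$
|K+L|\ \le\ \binom{2n}{n}\frac{|K|\,|L|}{M}\ \le\ n^n\,|C_1(K,L)|. \tag{1}
$$

*In each of the two inequalities, equality holds if and only if $K=-L$ is a simplex.*

### Previous work

The left inequality is due to Rogers and Shephard [10, 11], who settled its equality case when $L=-K$. For $L=-K$ one has $C_1(K,L)=|K|\,\Pi^*K$, where $\Pi^*K$ is the polar projection body [12]. The right inequality is then Zhang's inequality [15]. Proofs of these one-body inequalities through the function $|K\cap(x+K)|$ were given by Chakerian [6] and by Gardner and Zhang [7].

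The difficult part of the theorem is the equality case for two bodies, a problem posed in [11]. The simplest solution I know is that of [2], which later papers such as [1, 3] quote. It has three stages:

1. The equality case of Brunn–Minkowski shows that all full-dimensional sets $K\cap(x-L)$ are homothetic.
2. A theorem of Soltan [14] says that this forces $K$ and $-L$ to be homothetic simplices.
3. A computation for such pairs shows that the ratio of homothety is $1$.

There are recent short arguments for related statements. Kotrbatý and Mouamine [8] prove the one-body Rogers–Shephard inequality in a few lines using mixed volumes. In their proof of Godbersen's inequality, they analyse equality for polytopes, and disjoint faces appear as the obstruction. Artstein-Avidan and Putterman [5, Proposition 10] give a short proof, credited to Szusterman, of the case $-L=\lambda K$, $0<\lambda<1$, of Soltan's theorem. Neither argument covers the equality case of (1) for arbitrary pairs.

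### What is new

The contribution of this note is the proof of the equality case in Section 3. Its key lemma says that, at equality, a segment joining a face of $K$ to a disjoint face of $-L$ cannot be translated while its endpoints stay in their respective bodies. We apply the lemma three times:

| Disjoint faces | Conclusion |
|---|---|
| an extreme point and the whole other body | $K=-L$ |
| two extreme points | $K$ is a polytope |
| a vertex and a facet | $K$ is a simplex |

This replaces all three stages above. The one-body equality case is not assumed, and is reproved along the way.

Section 2 is the argument of [2] for the inequalities, arranged to give both at once. Identity (5) below is a form of the known equality condition in the Rogers–Shephard section–projection inequality; compare [4, Theorem 5.1]. The plan "first a polytope, then a simplex" goes back to [10], and a facet missing two vertices is also used in [5].

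Apart from elementary facts about convex sets and integration, we use two textbook results [13]:

* the Brunn–Minkowski inequality $|A+B|^{1/n}\ge|A|^{1/n}+|B|^{1/n}$ for nonempty compact convex sets, without its equality case;
* Minkowski's theorem that a convex body is the convex hull of its extreme points.

## 2. The inequalities

Write

$$
N=-L,\qquad D=K-N=K+L,\qquad I(x)=K\cap(x+N),\qquad P=I(0)=K\cap N.
$$

Thus $I(x)\neq\emptyset$ exactly when $x\in D$, and $|P|=M>0$. Since $P-P\subset D$, the origin is interior to $D$. Convexity of $K$ and $N$ gives

$$
I\big((1-t)x+ty\big)\supset(1-t)I(x)+tI(y)\qquad(x,y\in D,\ 0\le t\le1). \tag{2}
$$

The function $|I(x)|=(\mathbf 1_K*\mathbf 1_L)(x)$ is continuous and has integral $|K||L|$. By (2) and Brunn–Minkowski,

$$
f(x)=1-\big(|I(x)|/M\big)^{1/n}
$$

is convex on $D$, with $0=f(0)\le f\le1$. In particular, $f(sx)\le sf(x)$ for $0\le s\le1$. Hence the convex bodies

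$$
B_t=\tfrac1t\,\{x\in D:f(x)\le t\}\qquad(0<t\le1)
$$

grow as $t$ decreases, starting from $B_1=D$.

For $\theta=(1-t)^n$ we have $K+_\theta L=tB_t$, and $(1-\theta)/t\to n$ as $t\to0$. So $C_1(K,L)=\frac1n\lim_{t\to0}B_t$ exists, and

$$
|K+L|\le|B_t|\le n^n|C_1(K,L)|.
$$

By Fubini's theorem,

$$
\frac{|K||L|}{M}=\int_0^1|K+_\theta L|\,d\theta=\int_0^1|B_t|\;n\,t^n(1-t)^{n-1}\,dt. \tag{3}
$$

The weight $n\,t^n(1-t)^{n-1}$ has integral $\binom{2n}{n}^{-1}$. The middle term of (1) is therefore an average of the numbers $|B_t|$. This proves (1).

Suppose that either inequality in (1) is an equality. Then the monotone function $|B_t|$ is constant on $(0,1)$. Nested convex bodies of equal volume coincide, so $B_t$ is one fixed body $B$ for $0<t<1$. Letting $t\to1$ in $tB\subset D\subset B$ gives $B=D$. Thus $\{f\le t\}=tD$ for all $t\in(0,1]$, which is equivalent to

$$
|I(tz)|=(1-t)^n|P|\qquad(z\in\partial D,\ 0\le t\le1). \tag{4}
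$$

Conversely, (4) gives $B_t=D$ for all $t$, and hence equality throughout (1). It remains to show that (4) holds if and only if $K=N$ is a simplex.

## 3. The equality case

A *face* of a convex body $A$ is a convex subset $F\subset A$ such that

$$
p,q\in A,\quad 0\le t<1,\quad (1-t)p+tq\in F\quad\Longrightarrow\quad p\in F.
$$

We need only three kinds of faces: $A$ itself, its extreme points, and its facets when $A$ is a polytope.

**Lemma.** *Assume (4). Let $F$ be a face of $K$ and $G$ a face of $N$, with $F\cap G=\emptyset$. If $a\in F$ and $b\in G$, then $a-b\in\partial D$, and there is no $u\ne0$ with $a+u\in K$ and $b+u\in N$.*

*Proof.* Let $z\in\partial D$, $c\in I(z)$ and $0\le t<1$. By (2), $I(tz)$ contains the convex body $(1-t)P+tc$. By (4), the two have the same volume. Hence

$$
I(tz)=(1-t)P+tc. \tag{5}
$$

For $t=\frac12$ this identity determines $c$. So $I(z)$ is a single point for every $z\in\partial D$.

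Suppose that $a-b\notin\partial D$. Write $a-b=tz$ with $z\in\partial D$ and $0\le t<1$, and let $I(z)=\{c\}$. Since $a\in I(tz)$, identity (5) gives a point $p\in P=K\cap N$ with

$$
a=(1-t)p+tc,\qquad\text{and hence}\qquad b=(1-t)p+t(c-z).
$$

Here $c\in K$ and $c-z\in N$. The first equation gives $p\in F$ and the second gives $p\in G$, a contradiction.

Thus $a-b\in\partial D$, and so $I(a-b)=\{a\}$. If $a+u\in K$ and $b+u\in N$, then $a+u\in I(a-b)$, so $u=0$. ∎

### Necessity

Assume (4).

**Step 1: $K=N$.** Suppose that an extreme point $a$ of $K$ lies outside $N$. Then $\{a\}$ and $N$ are disjoint faces, so the lemma gives $a-N\subset\partial D$. This is impossible, because $a-N$ has interior points. By Minkowski's theorem, $K\subset N$. In the same way, $N\subset K$.

**Step 2: $K$ is a polytope.** If $a,b$ are distinct extreme points of $K=N$, the lemma gives $a-b\in\partial D$. Their distance is therefore at least $\operatorname{dist}(0,\partial D)>0$. Since $K$ is bounded, it has finitely many extreme points.

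**Step 3: $K$ is a simplex.** Suppose that a facet $G$ misses two distinct vertices $v,w$. Name them so that $w$ is at least as far as $v$ from the hyperplane of $G$. Take $b$ in the relative interior of $G$, and let $u=\varepsilon(w-v)$ with $\varepsilon>0$ small. Then $v+u\in[v,w]\subset K$. Also $b+u\in K$, because near $b$ the polytope coincides with a half-space, and $u$ points into that half-space or is parallel to its boundary. This contradicts the lemma for the faces $\{v\}$ and $G$.

Every vertex $v$ of a polytope is missed by some facet. We have just shown that this facet contains all the other vertices, so $v$ is not in their affine hull. The vertices are therefore affinely independent, and $K$ is a simplex.

### Sufficiency

Let $K=N$ be a simplex with barycentric coordinates $\lambda_0,\dots,\lambda_n$. Let $\ell_i$ be the linear part of the affine function $\lambda_i$, and put $s(x)=\sum_i\max\{\ell_i(x),0\}$. Then

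$$
I(x)=\big\{y:\ \lambda_i(y)\ge\max\{\ell_i(x),0\}\ \text{ for all } i\big\}.
$$

Since $\sum_i\lambda_i=1$, this set is empty if $s(x)>1$, and is a translate of $(1-s(x))K$ otherwise. Hence $D=\{s\le1\}$. As $s$ is continuous and positively homogeneous, $s(tz)=t$ for $z\in\partial D$ and $t\geq 0$. This gives (4) and completes the proof of the theorem. ∎

## 4. Two complements

The other principal conclusions of [2] follow quickly from the same setup. They are not used in the proof above.

### The Brunn–Minkowski inequality for convolution bodies

The inclusion $B_t\supset D$ says that $K+_\theta L\supset(1-\theta^{1/n})(K+L)$. Therefore

$$
|K+_\theta L|^{1/n}\ge(1-\theta^{1/n})\big(|K|^{1/n}+|L|^{1/n}\big),
$$

which is [2, Corollary 3.2]. The factor $1-\theta^{1/n}$ has since been improved in [3] and [9].

### Three or more bodies

Let $K_1,\dots,K_m$ be convex bodies, and put

$$
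h=\mathbf 1_{K_1}*\dots*\mathbf 1_{K_m},\qquad D=K_1+\dots+K_m,\qquad d=(m-1)n.
$$

Translate so that $M=\max h=h(0)$, and let

$$
C_1=\lim_{\theta\to1^-}\frac{\{x\in D:h(x)\ge\theta M\}}{1-\theta}.
$$

Section 5 of [2] proves

$$
|D|\le\binom{mn}{n}\frac{|K_1|\cdots|K_m|}{M}\le d^{\,n}|C_1|. \tag{6}
$$

It then excludes equality for $m\ge3$ and $n\ge2$, using Soltan's theorem twice and a lemma on sums of simplices. Differentiability of $h$ gives a stronger conclusion directly.

**Proposition.** *For $m\ge3$ and every $n\ge1$, we have $C_1=\mathbb R^n$, and both inequalities in (6) hold strictly.*

*Proof.* The number $h(x)$ is the $d$-dimensional volume of

$$
\Big\{(y_1,\dots,y_{m-1})\in K_1\times\dots\times K_{m-1}:\ x-\sum_i y_i\in K_m\Big\}.
$$

These sets satisfy (2), so $f=1-(h/M)^{1/d}$ is convex on $D$. Define $B_t$ as in Section 2. The computation there, now with $\theta=(1-t)^d$, shows that $B_t$ grows from $D$ to $d\,C_1$ as $t$ decreases to $0$. It also shows that the middle term of (6) is the average of $|B_t|$ against the probability density $\binom{mn}{n}\,d\,t^n(1-t)^{d-1}$.

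The function $g=\mathbf 1_{K_1}*\mathbf 1_{K_2}$ is Lipschitz. Indeed, $|g(x+u)-g(x)|\le|(K_1+u)\setminus K_1|$, and this volume is at most the length of $u$ times the $(n-1)$-volume of the projection of $K_1$ onto $u^\perp$.

Since $m\ge3$, we have $h=g*k$ with $k$ integrable. Thus $\nabla h=(\nabla g)*k$ is the convolution of a bounded function with an integrable one, and is continuous. So $h$ is $C^1$, and $\nabla h(0)=0$ because $0$ is a maximum point.

The origin is interior to $D$, since $h$ is continuous and $h(0)>0$. For each $x\in\mathbb R^n$ we therefore have $f(tx)=o(t)$ as $t\to0^+$, so $x\in B_t$ for small $t$. Hence $C_1=\mathbb R^n$ and $|B_t|\to\infty$. The average of $|B_t|$ is finite, so it lies strictly between $|D|$ and $d^{\,n}|C_1|=\infty$. ∎
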